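\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Divided differences of H\"older functions by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without martingales, of the theorem of Mozolyako and Nicolau on the sign changes of the $\alpha$-divided differences of a H\"older function. We also shorten the proof of their dimension estimate for dyadic martingales. Their entropy bound for the set where the divided differences stay above a positive constant turns out to be false. A counting argument replaces it by the bound $\alpha$, which is the best one independent of that constant.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\alpha<1$. A function $f:\reals\to\reals$ belongs to the H\"older class $\Lambda_\alpha(\reals)$ if
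$\|f\|_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$ is finite. Its $\alpha$-divided differences
\[
\Delta_\alpha(f)(x,h)=\frac{f(x+h)-f(x)}{h^\alpha},\qquad h>0,
\]
are bounded. Hardy's work on the Weierstrass function \cite{H} shows that they need not be small at small scales. Mozolyako and Nicolau \cite{MN} studied to what extent they can keep one sign. The core of that paper consists of its Theorems 1, 3 and 4, and this note treats all three under the same numbers. All references are to the arXiv text of \cite{MN}.

Sets of scales are measured by $d\sigma=dh/h$, and $|E|$ is the Lebesgue measure of $E$. We write $H^s$ for the $s$-dimensional Hausdorff measure defined by coverings with dyadic intervals $[j2^{-n},(j+1)2^{-n})$, and $\dim$ for Hausdorff dimension. The first result is Theorem 1 of \cite{MN}, unchanged.

\begin{thm}\label{t:sign}
Let $f\in\Lambda_\alpha(\reals)$. The following holds for almost every $x\in\reals$. If
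\begin{equation}\label{e:upper}
\limsup_{h\to0^+}\frac{\sigma\{t\in[h,1]:\Delta_\alpha(f)(x,t)>\delta\}}{\log(1/h)}>0
\end{equation}
for some $\delta>0$, then for some $c>0$ one also has
\begin{equation}\label{e:lower}
\limsup_{h\to0^+}\frac{\sigma\{t\in[h,1]:\Delta_\alpha(f)(x,t)<-c\}}{\log(1/h)}>0 .
\end{equation}
\end{thm}

The reason is that the $\sigma$-averages of $\Delta_\alpha(f)(x,\cdot)$ tend to zero almost everywhere. This fact is known. Llorente and Nicolau \cite{LlN} proved a law of the iterated logarithm for symmetric differences by averaging a dyadic model over grids. Castro, Llorente and Nicolau \cite{CLlN} covered general differences by constructing an approximating martingale, and \cite{MN} combines that construction with a dimension estimate. Our proof needs no martingale, dyadic grid or tail estimate. We differentiate one $L^2$ norm with respect to the scale and make one change of variables.

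Next, for $0<\gamma<1$, consider the sets
\begin{align*}
F(\gamma)&=\Big\{x\in\reals:\liminf_{h\to0^+}\Delta_\alpha(f)(x,h)>\gamma\Big\},\\
G(\gamma)&=\Big\{x\in\reals:\limsup_{h\to0^+}\frac{\sigma\{t\in[h,1]:\Delta_\alpha(f)(x,t)>\gamma\}}{\log(1/h)}=1\Big\},
\end{align*}
so that $F(\gamma)\subset G(\gamma)$. Theorem 3 of \cite{MN} asserts that when $\|f\|_\alpha\le1$ both sets have dimension at most $\Phi(\gamma)$, where
\[
\Phi(\eta)=-p\log_2p-q\log_2q,\qquad p=\frac{1+\eta}2,\quad q=\frac{1-\eta}2 .
\]
This assertion is false, as the following examples show.

\begin{thm}\label{t:example}
Let $0<d<\alpha<1$. Put $\theta=(1-\alpha)/(1-d)$ and $\gamma=(1-\theta)48^{-\theta}$. Then there is a function $f$ with $\|f\|_\alpha\le1$ and $\dim F(\gamma)\ge d$.
\end{thm}

For instance, $\alpha=0.99$ and $d=0.92$ give $\theta=1/8$ and $\gamma>1/2$. Hence $\dim F(1/2)\ge0.92$, whereas $\Phi(1/2)<0.82$. Keeping $d$ fixed and letting $\alpha\to1$, we see that no bound smaller than $1$ can depend on $\gamma$ alone. The gap in \cite{MN} is in the proof of Corollary 3, where a result on dyadic martingales is applied to a subsequence $\{S_{Nn+k}\}_n$, which is only a $2^N$-adic martingale. The following statement takes the place of the entropy bound.

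\begin{thm}\label{t:dim}
Let $\|f\|_\alpha\le1$ and $0<\gamma<1$. Then
\[
\dim F(\gamma)\le\dim G(\gamma)\le\alpha .
\]
If $\gamma>2^{\alpha-1}$, both sets have dimension zero.
\end{thm}

Letting $d\to\alpha$ in Theorem \ref{t:example} shows that $\alpha$ is the smallest bound valid for all $\gamma$. Theorem \ref{t:dim} also contains the bound claimed in \cite{MN} whenever $\Phi(\gamma)\ge\alpha$ or $\gamma>2^{\alpha-1}$. Its proof is a count of intervals.

We finally turn to the main technical result of \cite{MN}. A sequence $\{S_n\}_{n\ge0}$ of functions on $\reals$ is a dyadic martingale if, on each dyadic interval of length $2^{-n}$, the function $S_n$ is constant and equal to the mean of $S_{n+1}$.

\begin{thm}\label{t:mart}
Let $0<\eta<1$ and let $\{S_n\}$ be a dyadic martingale with $\|S_{n+1}-S_n\|_\infty\le1$ for $n\ge1$.
\begin{enumerate}
\item[(a)] The set $E(\eta)=\{x\in\reals:\limsup_nS_n(x)/n\ge\eta\}$ has dimension at most $\Phi(\eta)$.
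\item[(b)] If moreover $S_0=0$ and $\|S_1\|_\infty\le1$, then
\[
H^{\Phi(\eta)}\{x\in[0,1):S_n(x)\ge\eta n\text{ for infinitely many }n\}\le1 .
\]
\end{enumerate}
\end{thm}

Part (a) is the dimension estimate in Theorem 4 of \cite{MN}. That theorem also claims $H^{\Phi(\eta)}(E(\eta))\le1$. We will see that this measure can be infinite, even within $[0,1)$; part (b) is what the argument of \cite{MN} actually proves. That argument constructs a product measure and bounds it below by a convexity lemma. Here an explicit weight replaces both steps. The weight is the classical exponential supermartingale behind Hoeffding's inequality \cite{Ho}, written at the optimal value of its parameter, and we claim no novelty for it.

Section \ref{s:mart} proves Theorem \ref{t:mart} and discusses its sharpness. Section \ref{s:sign}, which is independent of the others, proves Theorem \ref{t:sign}. Theorem \ref{t:dim} is proved in Section \ref{s:dim}, and the examples of Theorem \ref{t:example} are built in Section \ref{s:example}.

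\section{Proof of Theorem \ref{t:mart}}\label{s:mart}

We begin with a standard covering argument, a variant of \cite[Lemma 1]{MN} in which no measure is needed. Let $b\ge2$ be a power of $2$. The $b$-adic intervals of rank $n$ are the intervals $[jb^{-n},(j+1)b^{-n})\subset[0,1)$. Each has $b$ children of rank $n+1$, and $I_n(x)$ denotes the one of rank $n$ containing $x$. A \emph{weight} is a nonnegative function $w$ on these intervals such that $w([0,1))=1$ and the sum of $w$ over the children of any $I$ is at most $w(I)$.

\begin{lemma}\label{l:cover}
Let $w$ be a weight and $s>0$. Then
\[
H^s\{x\in[0,1):w(I_n(x))\ge b^{-ns}\text{ for infinitely many }n\}\le1 .
\]
\end{lemma}

\begin{proof}
By induction on the largest rank, a finite family of disjoint $b$-adic intervals has total weight at most $1$. The same then holds for infinite families. Given $\delta>0$, take the maximal $b$-adic intervals with $|I|<\delta$ and $|I|^s\le w(I)$. They are disjoint and cover the set, and $\sum|I|^s\le\sum w(I)\le1$.
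\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mart}]
Take $b=2$, $p=(1+\eta)/2$ and $q=1-p$. Assume first the hypotheses of (b). If $I$ has rank $n$ and $S$ is the value of $S_n$ on $I$, put
\begin{equation}\label{e:weight}
w(I)=p^{(n+S)/2}q^{(n-S)/2}=2^{-n\Phi(\eta)}(p/q)^{(S-\eta n)/2}.
\end{equation}
The values of $S_{n+1}$ on the two children of $I$ are $S\pm(2a-1)$ for some $a\in[0,1]$. By the inequality between weighted geometric and arithmetic means, the children have total weight
\[
\big(p^aq^{1-a}+p^{1-a}q^a\big)w(I)\le(p+q)w(I)=w(I).
\]
So $w$ is a weight, and (b) follows from \eqref{e:weight} and Lemma \ref{l:cover}.

For (a), it is enough to work in $[0,1)$. Replacing $S_0$ by $0$ and $S_n$ by $S_n-S_1$ for $n\ge1$ leaves $E(\eta)$ unchanged, so we may use the same weight. If $x\in E(\eta)$ and $s>\Phi(\eta)$, then \eqref{e:weight} gives $w(I_n(x))\ge2^{-ns}$ infinitely often. Lemma \ref{l:cover} yields $\dim E(\eta)\le s$.
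\end{proof}

We now check that (a) is sharp and that $E(\eta)$ cannot replace the set in (b). Let $x_k$ be the binary digits of the fractional part of $x$ and $S_n=\sum_{k\le n}(2x_k-1)$. The dimension of $E(\eta)$ for this martingale goes back to Besicovitch \cite{B}. We claim that
\[
H^{\Phi(\eta)}(E(\eta)\cap[0,1))=\infty .
\]
We use the known device of a product measure with slowly varying parameters; see for instance \cite{PS}. Let $\mu$ be the probability measure on $[0,1)$ under which the digits are independent and $2x_k-1$ has mean $\eta_k=\eta(1-k^{-1/4})$. Then $S_n/n\to\eta$ $\mu$-almost everywhere. Also, $-\log_2\mu(I_n(x))$ is a sum of $n$ independent, uniformly bounded variables. By concavity of $\Phi$, their means satisfy
\[
\Phi(\eta_k)\ge\Phi(\eta)+(1-\Phi(\eta))k^{-1/4}.
\]
Since $\sum k^{-3/2}<\infty$, Kolmogorov's strong law shows that the sum differs from its mean by $o(n^{3/4})$ almost surely. Hence $\mu(I_n(x))/|I_n(x)|^{\Phi(\eta)}\to0$ $\mu$-almost everywhere. By Egorov's theorem, the convergence is uniform on a set $X\subset E(\eta)\cap[0,1)$ with $\mu(X)\ge1/2$. Thus, for any $M>0$, every covering of $X$ by sufficiently short dyadic intervals satisfies $\sum|I|^{\Phi(\eta)}\ge M\mu(X)\ge M/2$. This proves the claim.

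\section{Averaging over scales}\label{s:sign}

We abbreviate $D_h(x)=\Delta_\alpha(f)(x,h)$ and, following \cite{LlN,MN}, consider
\[
\Theta_\varepsilon(x)=\int_\varepsilon^1D_h(x)\,\frac{dh}h,\qquad0<\varepsilon\le1 .
\]
The next lemma is a consequence of \cite[Theorem 1.1]{CLlN}; what we contribute is the direct proof. The second difference used in it is a continuous counterpart of the dyadic summation by parts in \cite{LlN}. Shifting a difference onto the other factor is familiar from Stein's method (see \cite{C}), and the passage through the squares is Rajchman's argument for the strong law.

\begin{lemma}\label{l:mean}
If $f\in\Lambda_\alpha(\reals)$, then $\Theta_\varepsilon(x)=o(\log(1/\varepsilon))$ as $\varepsilon\to0$, for almost every $x$.
\end{lemma}

\begin{proof}
The value $\Theta_\varepsilon(x)$ depends only on $f$ in $[x,x+1]$. Multiplying $f$ by a Lipschitz cut-off function and by a constant, we may assume that $f$ has compact support and $\|f\|_\alpha\le1$. Then $|D_h|\le1$. Put
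\[
U_\varepsilon(x)=\int_\varepsilon^1\big(D_h(x)-D_h(x+h)\big)\frac{dh}h .
\]
For $h,\varepsilon\le1$, the functions $D_h$ and $U_\varepsilon$ vanish outside a fixed bounded interval $J$. Since $D_h(x)+D_h(x+h)=2^\alpha D_{2h}(x)$, we have
\[
U_\varepsilon=2\Theta_\varepsilon-2^\alpha\int_{2\varepsilon}^2D_h\,\frac{dh}h=(2-2^\alpha)\Theta_\varepsilon+O(1).
\]
As $2-2^\alpha>0$, it suffices to prove the assertion for $U_\varepsilon$.

The H\"older condition gives $|D_h(y)-D_h(y-\varepsilon)|\le2(\varepsilon/h)^\alpha$ for every $y$, and therefore
\[
|U_\varepsilon(x)-U_\varepsilon(x-\varepsilon)|\le4\int_\varepsilon^1\Big(\frac\varepsilon h\Big)^\alpha\frac{dh}h\le\frac4\alpha .
\]
The derivative $\partial_\varepsilon U_\varepsilon(x)$ is jointly continuous, so we may differentiate under the integral sign:
\begin{align*}
-\varepsilon\frac d{d\varepsilon}\int_\reals U_\varepsilon^2\,dx
&=2\int_\reals U_\varepsilon(x)\big(D_\varepsilon(x)-D_\varepsilon(x+\varepsilon)\big)\,dx\\
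&=2\int_\reals\big(U_\varepsilon(x)-U_\varepsilon(x-\varepsilon)\big)D_\varepsilon(x)\,dx\le\frac{8|J|}\alpha .
\end{align*}
Since $U_1=0$, it follows that $\int U_\varepsilon^2\le8|J|\alpha^{-1}\log(1/\varepsilon)$.

For $\varepsilon_n=e^{-n^2}$ this gives $\int\sum_n(U_{\varepsilon_n}/n^2)^2<\infty$, so $U_{\varepsilon_n}=o(n^2)$ almost everywhere. Finally, $|U_\varepsilon-U_{\varepsilon_n}|\le2(2n+1)$ for $\varepsilon_{n+1}\le\varepsilon\le\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sign}]
We may assume $\|f\|_\alpha\le1$. Let $x$ be a point where Lemma \ref{l:mean} holds, and suppose that the upper limit in \eqref{e:upper} equals $\rho>0$. Take $c=\delta\rho/2$. Every number $D\in[-1,1]$ satisfies
\[
\mathbf 1_{\{D<-c\}}\ge\delta\,\mathbf 1_{\{D>\delta\}}-c-D .
\]
Apply this to $D=D_t(x)$ and average over $t\in[h,1]$ with respect to $\sigma$. The average of the last term tends to zero, so the upper limit in \eqref{e:lower} is at least $\delta\rho-c>0$.
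\end{proof}

\section{Proof of Theorem \ref{t:dim}}\label{s:dim}

On an interval of length $\ell$, the function $f$ can rise by at most $\ell^\alpha$. So the interval has room for only about $b^\alpha$ consecutive rises of size $(\ell/b)^\alpha$. We turn this remark into a weight, in the spirit of the dimension estimates for mean porous sets \cite{KR}.

It is enough to consider $G(\gamma)\cap[0,1)$. Fix $0<\tau<\gamma$, with $\tau>2^{\alpha-1}$ if $\gamma>2^{\alpha-1}$, and let $b\ge4$ be a power of $2$. Call an integer $n\ge0$ \emph{good for $x$} if
\[
f(x+t)-f(x)\ge\tau t^\alpha\qquad\text{for all }t\in[b^{-n-1},b^{-n}].
\]
Let $B_N(x)$ be the number of integers $0\le n<N$ which are not good for $x$.

\smallskip
\emph{Most ranks are good.} Put $c=(\gamma-\tau)^{1/\alpha}<1$. If $f(x+t)-f(x)<\tau t^\alpha$ and $t\le u\le(1+c)t$, then
\[
f(x+u)-f(x)<\tau t^\alpha+(ct)^\alpha\le\gamma u^\alpha .
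\]
So if $n$ is not good, then $D_u(x)\le\gamma$ on a subset of $[b^{-n-1},2b^{-n}]$ of $\sigma$-measure $\log(1+c)$. No point lies in more than two of these ranges. Hence
\[
B_N(x)\log(1+c)\le2\,\sigma\{u\in[b^{-N},2]:D_u(x)\le\gamma\}.
\]
By the definition of $G(\gamma)$, we conclude that
\begin{equation}\label{e:few}
\liminf_{N\to\infty}B_N(x)/N=0,\qquad x\in G(\gamma).
\end{equation}

\smallskip
\emph{Few children contain good points.} Let $I$ be a $b$-adic interval of rank $n$. Mark those children of $I$ which contain a point for which $n$ is good. Choose such a point in the first, third, fifth, \dots\ marked child from the left, obtaining $x_1<\dots<x_m$. There are at most $2m$ marked children, and $b^{-n-1}\le x_{i+1}-x_i\le b^{-n}$. Adding the increments of $f$, we get
\[
(m-1)\tau b^{-(n+1)\alpha}\le f(x_m)-f(x_1)\le b^{-n\alpha}.
\]
Thus $m\le1+b^\alpha/\tau$, and $I$ has at most $A=4b^\alpha/\tau$ marked children.

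When $\tau>2^{\alpha-1}$ we take $A=2$ instead. Indeed, if $m\ge2$, then $t=x_2-x_1$ would satisfy $2\tau t^\alpha\le f(x_2+t)-f(x_1)\le(2t)^\alpha$, which is impossible.

\smallskip
\emph{The weight.} Starting from $w([0,1))=1$, give each marked child of $I$ the value $w(I)/(2A)$ and each other child the value $w(I)/(2b)$. This defines a weight. If $n$ is good for $x$, then $I_{n+1}(x)$ is marked. Since $A\ge1$, it follows that
\[
w(I_N(x))\ge(2A)^{-N}b^{-B_N(x)} .
\]
By \eqref{e:few}, for $x\in G(\gamma)\cap[0,1)$ and $s>\log(2A)/\log b$ this is at least $b^{-Ns}$ infinitely often. Lemma \ref{l:cover} now gives
\[
\dim G(\gamma)\le\frac{\log(2A)}{\log b}.
\]
As $b\to\infty$, the right side tends to $\alpha$, or to $0$ in the case $A=2$. \qed

\section{Proof of Theorem \ref{t:example}}\label{s:example}

The function will be a primitive of a negative power of the distance to a Cantor set. Integral estimates for such powers are well known (see \cite{DILTV} and its references). We prove the one we need because its constant matters.

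Let $r=2^{-1/d}<1/2$. Let $K_0\subset[0,1]$ be the Cantor set obtained by repeatedly keeping the two end subintervals of relative length $r$, and put $K=\bigcup_{j\ge0}r^{-j}K_0$. Then $K$ is closed and $\dim K=d$. For each $n\in\mathbb Z$, the construction covers $K$ by disjoint closed intervals of length $r^n$, which we call generation $n$. Each of them contains two intervals of generation $n+1$.

\begin{lemma}\label{l:nbhd}
For every interval $I$ of length $h$ and every $u>0$,
\[
|\{t\in I:\dist(t,K)<uh\}|\le48\,u^{1-d}h .
\]
\end{lemma}

\begin{proof}
We may assume $u\le1$. Choose integers $m\le n$ with $r^{m+1}<h\le r^m$ and $r^n\le uh<r^{n-1}$. The concentric interval $3I$ meets at most four intervals of generation $m$. These contain at most $4\cdot2^{n-m}$ intervals of generation $n$, and
\[
2^{n-m}=(r^m/r^n)^d\le(r^2u)^{-d}=4u^{-d}.
\]
The set to be measured lies in the $uh$-neighbourhoods of these intervals, and each neighbourhood has length at most $3uh$.
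\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Note that $0<\theta<1$. Let $I$ be an interval of length $h$. Integrating the distribution function and using Lemma \ref{l:nbhd} with $u=v^{-1/(1-\alpha)}$, we obtain
\[
\frac1h\int_I\Big(\frac{\dist(t,K)}h\Big)^{\alpha-1}dt\le\int_0^\infty\min\{1,48v^{-1/\theta}\}\,dv=\frac{48^\theta}{1-\theta}=\frac1\gamma .
\]
Hence the function
\[
f(x)=\gamma\int_0^x\dist(t,K)^{\alpha-1}\,dt
\]
satisfies $\|f\|_\alpha\le1$. If $x\in K$ and $t>0$, then $\dist(x+t,K)\le t$. Therefore, for every $h>0$,
\[
f(x+h)-f(x)\ge\gamma\int_0^ht^{\alpha-1}\,dt=\frac\gamma\alpha\,h^\alpha .
\]
Since $\gamma/\alpha>\gamma$, the set $F(\gamma)$ contains $K$.
\end{proof}

\end{document}
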